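\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\wa}{\mathfrak a}

\title{Global wellposedness of the Zakharov--Kuznetsov equation on $\T^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional Zakharov--Kuznetsov equation is globally wellposed in the energy space when the direction of propagation and one transverse direction are periodic. The size of the data and the periods are arbitrary, and uniqueness holds among all distributional solutions that are bounded in $H^1$. Regularity $H^s$ with $s>3/2$ persists for all time, so smooth solutions never blow up. The main step is a rigidity statement for the intersection of two resonant surfaces, which gives a trilinear estimate losing only the square root of a logarithm. On $\T^3$, we lower the threshold for local wellposedness from $s>2$ to $s>3/2$.
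\end{abstract}

\section{Introduction}

\subsection{Historical background}

We study real solutions of the three-dimensional Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}
u_t+\p_x\Delta u=\tfrac12\p_x(u^2),\qquad u(0)=u_0,
\end{equation}
where $\Delta$ is the Laplacian in $(x,y)=(x,y_1,y_2)$. If $k=(\xi,\eta)$ is the frequency dual to $(x,y)$, the linear flow multiplies $\hat u_0(k)$ by $e^{it\phi(k)}$, where
\[
\phi(k)=\xi(\xi^2+|\eta|^2).
\]
The model comes from \cite{ZK} and describes ion-acoustic waves in a plasma with a strong magnetic field along the $x$ axis. See \cite{LLS} for its derivation from the Euler--Poisson system.

The flow formally preserves $\|u\|_{L^2}$, the Fourier modes with $\xi=0$, and the energy
\[
E(u)=\frac12\int|\nabla u|^2+\frac16\int u^3 .
\]
Mass and energy control the $H^1$ norm. It is therefore easy to construct global weak solutions in $H^1$. The difficulty is to show that they are unique and keep the regularity of their data.

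In Euclidean space this is well understood. On $\R^2$, global wellposedness in $H^1$ is due to Faminskii \cite{Fa}, and Kinoshita \cite{Ki} reached $s>-1/4$ locally. On $\R^3$, the local theory was developed by Linares and Saut \cite{LS} for $s>9/8$ and by Ribaud and Vento \cite{RV} for $s>1$. Molinet and Pilod \cite{MP} showed that the latter solutions are global. Herr and Kinoshita \cite{HK} then covered $s>-1/2$, which includes the energy space.

On the cylinder $\R_x\times\T_y$, the energy space was reached in \cite{MP}. Cao-Labora \cite{CL} went down to $s>3/4$, and to $s>1/2$ in a space with a singular weight at $\xi=0$. For higher powers on the cylinder, see Nowicki-Koth \cite{NK}.

The problem changes when $x$ is periodic. Linares, Panthee, Robert and Tzvetkov \cite{LPRT} proved local wellposedness on $\T^2$ for $s>5/3$, and showed that the flow map is not uniformly continuous. Schippa \cite{Sc} obtained $s>(d+1)/2$ on $\T^d$, hence $s>2$ on $\T^3$. On $\T^2$, Kinoshita and Schippa \cite{KS} reached $s>1$ by means of Loomis--Whitney inequalities. These results are local in time, since they lie above the level of the conservation laws.

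This paper concerns $\T^2\times\R$, with $x$ among the periodic variables. Here the classical energy method gives local solutions for $s>5/2$. We know of no earlier result on this domain that gives uniqueness in the energy space or excludes blow-up of smooth solutions. We settle both questions, by adapting the analysis of the resonant set in \cite{CL}.

\subsection{Result in the energy space}

By scaling we may take $x\in\T=\R/2\pi\Z$. The transverse variable $y$ ranges over $\Sigma$, which is a cylinder $(\R/L\Z)\times\R$ with $L>0$ unless we say otherwise.

\begin{theorem}\label{th:energy}
For every real $u_0\in H^1(\T\times\Sigma)$, equation \eqref{ZK} has a solution $u\in C(\R;H^1)$ that conserves mass and energy. On any interval $I\ni0$, it is the only real distributional solution in $L^\infty(I;H^1)$ with datum $u_0$. For every $T$, the map $u_0\mapsto u$ is continuous from $H^1$ to $C([-T,T];H^1)$.
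\end{theorem}

We will compare two solutions in the norm
\begin{equation}\label{Y}
\|w\|_Y^2=\sum_{\xi\ne0}\frac1{|\xi|}\int|\hat w(\xi,\eta)|^2\,d\eta .
\end{equation}
Near $\xi=0$ this is the singular weight of the spaces $Y^{s,b}$ in \cite{CL}. It is also the norm attached to the symplectic structure, which has been used for the Benjamin--Ono equation \cite{IT}.

\subsubsection*{Outline of the obstructions and the proof}

Heuristically, there is no room to spare in $H^1$. The modes with $\xi=0$ act as a static potential, which can trap waves in the unbounded direction. Three trapped resonant waves of frequency $N$ and amplitude $N^{-1}$ then exchange energy in a time of order one. Thus no power of $N$ may be lost. Moreover, the potential changes the time frequency of a wave by about $|\xi|$. We must therefore treat as resonant all triples $k_1+k_2+k_3=0$ for which
\[
\Omega=\phi(k_1)+\phi(k_2)+\phi(k_3)
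\]
is of size at most $\max|\xi_j|$.

The idea of \cite{CL} is to study the set where $\Omega$ and its derivatives are small together, instead of the level sets of $\Omega$. That set is rigid: it consists of the triangles $(0,p)$, $(p/2,-p/2)$, $(-p/2,-p/2)$. Away from them a derivative in $\xi$ is large, which gives a bound on the measure of the resonant set. Near them the weight $|\xi|^{-1/2}$ gives a gain.

Our $\xi$ is an integer, so a large derivative in $\xi$ does not by itself give small measure. We apply the idea one step later. By Cauchy--Schwarz, it is enough to measure the set of frequencies that resonate with \emph{two} given ones. For fixed $\xi$, this set is a thickened intersection of a circle and a line in the $\eta$ plane. Its size is governed by a discriminant $H(\xi)$, which is a quartic polynomial. We show that $H$, $H'$ and $H''$ cannot be small together (Lemma \ref{lem:rigid}). The triangle of \cite{CL} reappears as the degenerate case, and we avoid it by letting the frequency with the largest $|\xi|$ vary. This choice loses a factor when one of the other frequencies is small, and the weight in \eqref{Y} pays for that loss.

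The remaining ingredients are adaptations of known methods. The Cauchy--Schwarz step is the usual proof of the Loomis--Whitney inequality, and plays the role of the lattice inequalities of \cite{KS}. We use Strichartz estimates on frequency-dependent time intervals as in \cite{BGT,KT,IKT}, and we integrate by parts in time as in \cite{BIT}; see also \cite{MV}. A logarithmic loss is harmless for uniqueness, as in Yudovich's argument \cite{Yu}. Continuity is recovered from the conservation laws, as in \cite[Section 3.3]{Ca}. A related scheme, with a different counting argument, was recently carried out for the periodic KP-I equation by Bozgan and Radu \cite{BR}.

\subsection{Results at higher regularity}

\begin{theorem}\label{th:smooth}
Let $s>3/2$. If $u_0\in H^s(\T\times\Sigma)$, the solution of Theorem \ref{th:energy} belongs to $C(\R;H^s)$. For every $T$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.
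\end{theorem}

Part of the proof does not need an unbounded direction, and gives the following improvement of \cite{Sc}.

\begin{theorem}\label{th:torus}
Let $\Sigma$ be a rectangular two-dimensional torus, and let $s>3/2$. For every $R$ there is $T>0$ such that each real $u_0\in H^s(\T\times\Sigma)$ of norm at most $R$ gives rise to a solution $u\in C([-T,T];H^s)$. It is unique in $L^\infty([-T,T];H^s)$ and depends continuously on $u_0$.
\end{theorem}

\begin{remark}
We do not obtain global wellposedness on $\T^3$. The proof of Theorem \ref{th:energy} needs a real variable in Lemma \ref{lem:area} and in \eqref{TT}. Also, for $1<s\le3/2$, we do not show that the global solution on $\T^2\times\R$ stays in $H^s$.
\end{remark}

\subsubsection*{Outline of the proof}

We first show that all Sobolev norms are controlled by an anisotropic norm with slightly more than $3/2$ derivatives. This gives Theorem \ref{th:torus}. To bound that norm for all time on $\T^2\times\R$, we apply the stability estimate behind Theorem \ref{th:energy} to $u(t+h)-u(t)$. The result is H\"older regularity in time, which the equation converts into regularity in space.

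\subsection{Organization of the paper}

Section \ref{sec:energy} proves Theorem \ref{th:energy}. We reduce it to a stability estimate in Subsection \ref{sub:red1}, and then to a trilinear estimate in Subsection \ref{sub:red2}. The resonant set is studied in Subsection \ref{sub:res}, and the trilinear estimate is proved in Subsection \ref{sub:tri}. Section \ref{sec:high} contains the proofs of Theorems \ref{th:smooth} and \ref{th:torus}.

\subsection{Notation}

Frequencies lie in $\Z\times\Sigma^*$, where $\Sigma^*$ is the dual group of $\Sigma$. We use counting measure in the discrete variables and Lebesgue measure in the real one, and write $|\cdot|$ for the product measure. Triples $k_j=(\xi_j,\eta_j)$ always add up to zero, and $d\sigma=dk_1dk_2$. In a product of three functions under $d\sigma$, the $j$-th one is evaluated at $k_j$. For $\lambda\ge1$ we set
\[
\xi^*=\max_j|\xi_j|,\qquad S_\lambda=\{\xi^*\ge1,\ |\Omega|\le\lambda\xi^*\}.
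\]
Implicit constants may depend on the periods and on fixed exponents. We write $\eta\wedge\eta'$ for the determinant of two vectors in $\R^2$.

A \emph{solution} on $I$ is a real distributional solution in $L^\infty(I;H^1)$. Since
\begin{equation}\label{prod}
\|uv\|_{H^{1/2}}\les\|u\|_{H^1}\|v\|_{H^1},
\end{equation}
every solution satisfies Duhamel's formula, is continuous in $L^2$ and weakly continuous in $H^1$, and conserves its $L^2$ norm and its average in $x$. The symmetry $(t,x)\mapsto(-t,-x)$ lets us restrict estimates to positive times.

\section{Proof of Theorem \ref{th:energy}}\label{sec:energy}

\subsection{Reduction to a stability estimate}\label{sub:red1}

\begin{proposition}\label{prop:stab}
Let $u,v$ be solutions on $[0,T]$ with the same average in $x$, both bounded by $R$ in $H^1$. There is $C_R$ such that, for all $M\ge3$ and $t\in[0,T]$,
\[
\|u(t)-v(t)\|_Y^2\le 2\exp\big(C_R\,t\,(\log M)^{4/5}\big)\Big(\|u(0)-v(0)\|_Y^2+\frac1M\Big).
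\]
\end{proposition}

Let us deduce Theorem \ref{th:energy}. Uniqueness follows by letting $M\to\infty$.

For existence, let $\Pi_n$ be the projection to $|k|\le n$, and consider
\begin{equation}\label{gal}
\p_tu_n+\p_x\Delta u_n=\tfrac12\Pi_n\p_x(u_n^2),\qquad u_n(0)=\Pi_nu_0 .
\end{equation}
This is an ordinary differential equation in $\Pi_nL^2$ that conserves mass and energy. The inequality $\|f\|_{L^3}^3\les\|f\|_{L^2}^{3/2}\|f\|_{H^1}^{3/2}$ shows that $u_n$ is global and bounded in $H^1$, uniformly in $n$ and $t$. Hence $\p_tu_n$ is bounded in $H^{-2}$. A subsequence converges weakly in $H^1$, locally uniformly in $t$. By Rellich's theorem, the limit $u$ is a solution on $\R$.

Since $u$ conserves mass, $u_n(t)\to u(t)$ strongly in $L^2$, and therefore in $L^3$. Weak lower semicontinuity gives $E(u(t))\le E(u_0)$ for every $t\in\R$. Repeating the construction from time $t$ and using uniqueness, we obtain the opposite inequality. So the energy is conserved.

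Finally, let $u_0^n\to u_0$ in $H^1$ and $t_n\to t$, and call $u^n$ the corresponding solutions. The same compactness argument and uniqueness give $u^n(t_n)\rightharpoonup u(t)$ in $H^1$. Conservation of mass makes the convergence strong in $L^2$ and $L^3$. Conservation of energy then makes it strong in $H^1$. This proves continuity in time and continuous dependence.

\subsection{Reduction to a trilinear estimate}\label{sub:red2}

We now deduce Proposition \ref{prop:stab} from the following estimate.

\begin{proposition}\label{prop:tri}
For every $\lambda\ge1$,
\[
\int_{S_\lambda\cap\{0<|\xi_1|\le|\xi_2|\le|\xi_3|\}}|\hat a_1\hat a_2\hat a_3|\,d\sigma
\les\lambda^{3/4}\,\|a_1\|_Y\|a_2\|_Y\,\big\|\,|\xi|\log^{1/2}(2+|\xi|)\,\hat a_3\big\|_{L^2}.
\]
\end{proposition}

Let $u,v$ be as in Proposition \ref{prop:stab}, and put $w=u-v$ and $z=(u+v)/2$. Then $w$ has zero average in $x$, and
\begin{equation}\label{wz}
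w_t+\p_x\Delta w=\p_x(zw),\qquad z_t+\p_x\Delta z=\tfrac14\p_x(u^2+v^2).
\end{equation}

\subsubsection{Bounds on the nonlinear terms}

We use the estimate of Takaoka and Tzvetkov \cite{TT}. If $if_t\pm\Delta_yf=g$ on $J\times\Sigma$, with $|J|\le1$ and $t_0\in J$, then
\begin{equation}\label{TT}
\|f\|_{L^4(J\times\Sigma)}\les\|f(t_0)\|_{L^2(\Sigma)}+\|g\|_{L^{4/3}(J\times\Sigma)} .
\end{equation}
The inhomogeneous part follows from the homogeneous one by duality and the Christ--Kiselev lemma \cite{CK}.

\begin{lemma}\label{lem:str}
Let $I\subset[0,T]$ have length $\tau\le1$, small depending on $R$, and let $W=\sup_I\|w\|_Y$. Then
\[
\|zw\|_{L^1(I;Y)}\les\tau^{1/2}RW,\qquad \|\p_x(u^2+v^2)\|_{L^1(I;L^2)}\les\tau^{1/2}R^2 .
\]
\end{lemma}

\begin{proof}
Fix $\xi\ne0$. Let $f(t,y)$ and $g(t,y)$ be the Fourier coefficients of $w$ and $zw$ in $x$ at frequency $\xi$. Up to a phase, $f$ solves a Schr\"odinger equation in the time variable $|\xi|t$. Split $I$ into $|\xi|$ intervals $J$ of length $\tau/|\xi|$. On each of them \eqref{TT} gives
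\[
\|f\|_{L^4_JL^4_y}\les|\xi|^{-1/4}\inf_{t\in J}\|f(t)\|_{L^2_y}+|\xi|^{1/2}\|g\|_{L^{4/3}_JL^{4/3}_y}.
\]
By H\"older's inequality in time,
\[
\|f\|_{L^2_JL^4_y}\les\tau^{-1/4}\|f\|_{L^2_JL^2_y}+\tau^{1/2}\|g\|_{L^2_JL^{4/3}_y}.
\]
Let $\rho\in\{0,-1/2\}$. We multiply by $\jb\xi^\rho$, add the squares over $J$ and $\xi$, and use Minkowski's inequality on both sides:
\[
\|w\|_{L^2_IL^4_yH^\rho_x}\les\tau^{1/4}\|w\|_{L^\infty_IL^2_yH^\rho_x}+\tau^{1/2}\|zw\|_{L^2_IL^{4/3}_yH^\rho_x}.
\]
Multiplication by a function in $H^1(\T)$ is bounded on $H^\rho(\T)$. So the last term is $\les\tau^{1/2}R\|w\|_{L^2_IL^4_yH^\rho_x}$. This is finite because $H^1\subset L^4_yL^2_x$, and we can absorb it. Thus
\begin{equation}\label{str}
\|w\|_{L^2_IL^4_yH^\rho_x}\les\tau^{1/4}\|w\|_{L^\infty_IL^2_yH^\rho_x}.
\end{equation}

Apply \eqref{str} with $\rho=0$ to the two solutions $u(t,x+h,y)$ and $u(t,x,y)$. Dividing by $h$ and letting $h\to0$, we obtain $\|u\|_{L^2_IL^4_yH^1_x}\les\tau^{1/4}R$. The same holds for $v$ and $z$. Both claims follow from this bound, \eqref{str} with $\rho=-1/2$, and H\"older's inequality in $(t,y)$.
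\end{proof}

\subsubsection{Integration by parts in time}

Suppose that $\p_t\hat a_j=i\phi\hat a_j+i\xi\hat g_j$ on $I$ for $j=1,2,3$. Then
\[
i\Omega\,\hat a_1\hat a_2\hat a_3=\p_t(\hat a_1\hat a_2\hat a_3)-\sum_j i\xi_j\hat g_j\prod_{i\ne j}\hat a_i .
\]
Fix $\lambda_0\ge1$, and use this identity on $S_\lambda\setminus S_{\lambda/2}$ for $\lambda=2\lambda_0,4\lambda_0,\dots$. On that set $\xi^*/|\Omega|\le2/\lambda$. Let $m$ be a time-independent symbol that vanishes when $\xi^*=0$. For $t_0,t\in I$ we obtain
\begin{align}
\Big|\int_{t_0}^t\!\int m\,\hat a_1\hat a_2\hat a_3\,d\sigma dt'\Big|
&\les\int_I\int_{S_{\lambda_0}}|m\,\hat a_1\hat a_2\hat a_3|\,d\sigma dt'
+\sum_\lambda\frac1\lambda\sup_I\int_{S_\lambda}\frac{|m\,\hat a_1\hat a_2\hat a_3|}{\xi^*}\,d\sigma\notag\\
&\quad+\sum_\lambda\frac1\lambda\sum_j\int_I\int_{S_\lambda}|m\,\hat g_j|\prod_{i\ne j}|\hat a_i|\,d\sigma dt' .\label{ibp}
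\end{align}
In our applications the identity holds for almost every triple, and all the integrals converge absolutely.

\subsubsection{Proof of Proposition \ref{prop:stab}}

By \eqref{prod}, $\p_x(zw)$ is bounded in $Y$, so we may differentiate $\|w\|_Y^2$. After symmetrizing in $k_1$ and $k_2$, we find, for a constant $c$,
\[
\frac d{dt}\|w\|_Y^2=c\int(\operatorname{sgn}\xi_1+\operatorname{sgn}\xi_2)\,\hat w(k_1)\hat w(k_2)\hat z(k_3)\,d\sigma .
\]
Only triples where $\xi_1$ and $\xi_2$ are nonzero and have the same sign contribute. For those, $|\xi_3|=|\xi_1|+|\xi_2|$. By symmetry, we can therefore write the integral with a bounded symbol supported in $0<|\xi_1|\le|\xi_2|\le|\xi_3|$.

Since $H^1\subset L^4$, the region $|\xi_3|>M$ contributes $O(R^3/M)$ at each time.

Let $I=[t_0,t_0+\tau]$ and $W$ be as in Lemma \ref{lem:str}. In the region $|\xi_3|\le M$ we use \eqref{ibp}, with the equations \eqref{wz}, and we estimate each term by Proposition \ref{prop:tri}. In the boundary terms, the factor $1/\xi^*$ removes the logarithm. In the last line of \eqref{ibp} we use Lemma \ref{lem:str}. The result is
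\[
W^2\le\|w(t_0)\|_Y^2+C\Big(\tau\lambda_0^{3/4}R\log^{1/2}M+\lambda_0^{-1/4}R+\tau^{1/2}\lambda_0^{-1/4}R^2\log^{1/2}M\Big)W^2+\frac{C\tau R^3}M .
\]
With $\lambda_0=\tau^{-1/2}$, the bracket is at most $(R+R^2)(\tau^{1/8}+\tau^{5/8}\log^{1/2}M)$. Hence there is $c_R>0$ such that, whenever $\tau\le c_R(\log M)^{-4/5}$,
\[
W^2+\frac1M\le2\Big(\|w(t_0)\|_Y^2+\frac1M\Big).
\]
Iterating this inequality proves Proposition \ref{prop:stab}.

\subsection{Analysis of the resonant set}\label{sub:res}

In this subsection all frequencies are real vectors of bounded size. For $0\le\mu\le1$, let $\phi_\mu(k)=\mu\xi^3+\xi|\eta|^2$. Since it is a cubic form,
\[
\phi_\mu(k+q)-\phi_\mu(k)-\phi_\mu(q)=\nabla\phi_\mu(k)\cdot q+\nabla\phi_\mu(q)\cdot k .
\]
Given $\delta\ge0$, a unit vector $l=(l_0,l')\in\R\times\R^2$, and $q=(b,\beta)$ with $b\neq0$, we define
\[
\Phi_1(k)=\nabla\phi_\mu(k)\cdot l+\delta\,\nabla\phi_\mu(l)\cdot k,\qquad
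\Phi_2(k)=\nabla\phi_\mu(k)\cdot q+\nabla\phi_\mu(q)\cdot k .
\]
Up to sign, $\delta\Phi_1(k)$ is the resonance function of the triple containing $k$ and $\delta l$. Likewise, $\Phi_2(k)$ corresponds to the triple containing $k$ and $q$.

The coefficients of $|\eta|^2$ in $\Phi_1$ and $\Phi_2$ are $l_0$ and $b$. So we can write
\[
G:=\frac{\Phi_2}b=|\eta-c(\xi)|^2-r(\xi),\qquad F:=\Phi_1-l_0G=D(\xi)\cdot(\eta-c(\xi))-d(\xi),
\]
where $r$ and $d$ are polynomials of degree at most two, and
\[
c(\xi)=-\frac{\xi+b}b\,\beta,\qquad D(\xi)=2(\xi+\delta l_0)\,l'-2l_0\frac{\xi+b}b\,\beta .
\]
For fixed $\xi$, the equations $G=0$ and $F=0$ describe a circle and a line. Their discriminant is
\[
H(\xi)=r(\xi)|D(\xi)|^2-d(\xi)^2,
\]
a polynomial of degree at most four. Lagrange's identity gives
\begin{equation}\label{lag}
\big(D\wedge(\eta-c)\big)^2=H+|D|^2G-2dF-F^2 .
\end{equation}

\begin{lemma}\label{lem:rigid}
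There is $c_0>0$ with the following property. Assume that $\delta,|k|,|q|\le3$, that $|\xi|,|b|\ge1/2$, and that
\begin{equation}\label{norm}
\sqrt\mu+\max\{|\eta|,\ \delta|l'|,\ |\eta+\delta l'|\}\ge1 .
\end{equation}
If $|k+\delta l+q|\le c_0$ and $|\Phi_1(k)|\le c_0$, then
\[
|D(\xi)|\ge c_0\qquad\mbox{and}\qquad|H(\xi)|+|H'(\xi)|+|H''(\xi)|\ge c_0 .
\]
\end{lemma}

\begin{proof}
The parameters $(\mu,\delta,l,q,k)$ range over a compact set, on which all these quantities are continuous. It is therefore enough to assume
\[
q=-k-\delta l,\qquad\Phi_1(k)=0,
\]
and to show that $D(\xi)\ne0$ and that $H,H',H''$ do not all vanish at $\xi$. Now $\Phi_2(k)=\delta\Phi_1(k)=0$, so $F(k)=G(k)=0$. With $a=\delta l_0$, we have $\xi=-a-b$ and
\[
D(\xi)=-2b\,l'+\frac{2al_0}b\,\beta,\qquad\eta-c(\xi)=-\delta l'-\frac{a+b}b\,\beta .
\]

We also note that $l$ and $k$ are linearly independent. Indeed, if $l=\gamma k$, then $0=\Phi_1(k)=3\gamma(1+\delta\gamma)\phi_\mu(k)$. Here $\gamma\ne0$, and $1+\delta\gamma\neq0$ because $q\ne0$. Since $\xi\ne0$, this forces $\mu=0$ and $\eta=l'=0$, against \eqref{norm}.

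\medskip\noindent\textbf{Step 1: $D(\xi)\neq0$.}
Otherwise $l'=al_0e$, where $e=\beta/b^2$. In particular $l_0\ne0$. The transverse parts of $\delta l$, $q$ and $k$ are then $a^2e$, $b^2e$ and $-(a^2+b^2)e$. Substituting, we obtain
\[
\Phi_1(k)=-l_0b\,\xi\,\big(3\mu+(a^2+ab+b^2)|e|^2\big).
\]
This vanishes only if $\mu=0$ and $e=0$, which contradicts \eqref{norm}.

\medskip\noindent\textbf{Step 2: reduction to a plane.}
Suppose from now on that $H=H'=H''=0$ at $\xi$. By \eqref{lag},
\[
0=D(\xi)\wedge(\eta-c(\xi))=\frac{2(a^2+ab+b^2)}b\;l'\wedge\beta .
\]
So $l'$, $\beta$, $\eta$ and all the values of $c$ and $D$ lie on one line through the origin. We restrict the transverse variable to that line, and regard $l',\beta,\eta$ as scalars.

In the resulting plane, $\{F=0\}$ is near $k$ a smooth graph over the $\xi$ axis. On this graph \eqref{lag} reads $H=-|D|^2G$, so $G$ vanishes there to third order at $k$. Let $\mathbf t\ne0$ be tangent to the graph at $k$. Then $\nabla G(k)=\kappa\nabla F(k)$ for some $\kappa$, and $\mathbf t$ is orthogonal to both
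\begin{equation}\label{grads}
\nabla\Phi_1(k)\qquad\mbox{and}\qquad\nabla\Phi_2(k)=\delta^2\nabla\phi_\mu(l)-\nabla\phi_\mu(k).
\end{equation}
If $\mu=0$, the determinant of these two vectors is
\[
2\,(l_0\eta-l'\xi)\,(\eta^2+\delta l'\eta+\delta^2l'^2).
\]
It is nonzero, by the independence of $l$ and $k$ and by \eqref{norm}. This is a contradiction, so $\mu>0$.

\medskip\noindent\textbf{Step 3: the two conics do not osculate.}
Write $G-\kappa F=s_1\Phi_1+s_2\Phi_2$, where $(s_1,s_2)\ne0$. This polynomial vanishes at $k$ together with its gradient. It therefore equals
\[
k'\mapsto\nabla\phi_\mu(k'-k)\cdot\mathbf n,\qquad\mathbf n=s_1l+s_2q\ne0 .
\]
It vanishes at $k'=k+\mathbf t$, because it vanishes to third order along the graph. It also vanishes at $k'=0$, because $\Phi_1(0)=\Phi_2(0)=0$. Hence $\nabla\phi_\mu(\mathbf t)$ and $\nabla\phi_\mu(k)$ are both orthogonal to $\mathbf n$, and so they are parallel.

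As in \cite{GH}, we take linear coordinates $k=(k_+,k_-)$, proportional to $\sqrt\mu\,\xi\pm\eta/\sqrt3$, in which $\phi_\mu=(k_+^3+k_-^3)/3$. Then $\nabla\phi_\mu(k)=(k_+^2,k_-^2)$, so we may take $\mathbf t=(k_+,\pm k_-)$. Put
\[
A_j=k_+^{3-j}l_+^j,\qquad B_j=k_-^{3-j}l_-^j .
\]
Observe that $A_0+B_0=3\phi_\mu(k)\ne0$. The equation $\Phi_1(k)=0$ and the orthogonality of $\mathbf t$ to \eqref{grads} become
\begin{align}
A_1+B_1+\delta(A_2+B_2)&=0,\label{e1}\\
2(A_1\pm B_1)+\delta(A_2\pm B_2)&=0,\label{e2}\\
\delta^2(A_2\pm B_2)&=A_0\pm B_0 .\label{e3}
\end{align}
With the plus sign, \eqref{e1} and \eqref{e2} give $\delta(A_2+B_2)=0$. Then \eqref{e3} gives $A_0+B_0=0$, which is false.

With the minus sign, we claim that $Q:=A_0-B_0$ vanishes. For $\delta=0$ this is \eqref{e3}. For $\delta>0$, let $P=\delta^2(A_2+B_2)$. The three equations give
\[
2\delta A_1=-P-\tfrac Q2,\quad 2\delta B_1=-P+\tfrac Q2,\quad 2\delta^2A_2=P+Q,\quad 2\delta^2B_2=P-Q .
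\]
Since $A_1^2=A_0A_2$ and $B_1^2=B_0B_2$, we obtain
\[
(P+\tfrac Q2)^2=2A_0(P+Q),\qquad(P-\tfrac Q2)^2=2B_0(P-Q).
\]
Subtracting, we find $Q(A_0+B_0)=0$, which proves the claim.

Thus $k_+=k_-\ne0$. By \eqref{e3}, $\delta(A_2-B_2)=0$, and then \eqref{e2} gives $l_+=l_-$. So $l$ is parallel to $k$, which is the final contradiction.
\end{proof}

\begin{remark}
If we allowed $\xi=0$, the case $k_-=-k_+$ with the minus sign would survive in Step 3. There $\mathbf t$ points along the $\xi$ axis, so $\p_\xi\phi_\mu$ takes the same value at the three frequencies. For $\mu=1$ this is the triangle of \cite{CL}, with $k=(0,p)$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:tri}}\label{sub:tri}

We need two elementary bounds for the measure on $\Sigma^*=\frac{2\pi}L\Z\times\R$. The second one already appears in \cite{TT}.

\begin{lemma}\label{lem:area}
A rectangle in $\R^2$ with sides $\ell_1\le\ell_2$, in any position, meets $\Sigma^*$ in measure $\les(1+\ell_1)\ell_2$. For $\lambda\ge1$, $c\in\R^2$ and $r\in\R$, the set $\{|\,|\eta-c|^2-r|\le\lambda\}$ meets $\Sigma^*$ in measure $\les\lambda$.
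\end{lemma}

\begin{proof}
In both cases, the length of a vertical section is a function of the first coordinate with a bounded number of monotone pieces. Its sum over $\frac{2\pi}L\Z$ is therefore controlled by the area plus the longest section. These are $O(\ell_1\ell_2)$ and $O(\ell_2)$ for the rectangle, and $O(\lambda)$ and $O(\lambda^{1/2})$ for the second set.
\end{proof}

\subsubsection{Division of frequency}

Let $N\ge X\ge1$ be dyadic, and consider the triples satisfying
\[
0<|\xi_1|\le|\xi_2|\le|\xi_3|,\qquad X\le|\xi_3|<2X,\qquad N\le X+\max_j|\eta_j|<2N,\qquad|\Omega|\le\lambda X .
\]
For them, $|\xi_1|<X$ and $|\xi_2|\ge X/2$. We rescale frequencies by $\tilde k=(\xi/X,\eta/N)$, so that
\[
\phi(k)=XN^2\phi_\mu(\tilde k),\qquad\mu=X^2/N^2 .
\]
We split these triples into $O(1)$ sets $\mathcal E$, on each of which $\tilde k_1$ stays in a set of diameter at most $c_0$. It is enough to prove that, for nonnegative $f_j$,
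\begin{equation}\label{dyad}
\int_{\mathcal E}\Big(\frac{|\xi_1|}X\Big)^{1/2}f_1f_2f_3\,d\sigma\les\lambda^{3/4}\log^{1/2}(2X)\prod_j\|f_j\|_{L^2}.
\end{equation}
Indeed, if $N\ge4X$, two of the $|\eta_j|$ are comparable to $N$, so we can sum over $N$ by Cauchy--Schwarz. We then sum over $X$ in the same way, since $|\xi_2|\approx|\xi_3|\approx X$. Taking $f_j=|\xi|^{-1/2}|\hat a_j|$ for $j=1,2$ and $f_3=|\xi||\hat a_3|$, and replacing $\lambda$ by $2\lambda$, we obtain Proposition \ref{prop:tri}.

\subsubsection{Reduction to the intersection of two resonant surfaces}

Write $m(p)=(|\xi_p|/X)^{1/2}$, where $\xi_p$ is the first component of $p$. Let $\mathcal E_k$ be the set of $p$ such that $(p,-k-p,k)\in\mathcal E$, and let
\[
\mathcal I(k)=\int_{\mathcal E_k}m(p)f_1(p)f_2(-k-p)\,dp .
\]
The left side of \eqref{dyad} is at most $\|\mathcal I\|_{L^2}\|f_3\|_{L^2}$. We expand $\mathcal I(k)^2$ as an integral over $(p,p')$, and pair $m(p)f_1(p)$ with $f_2(-k-p')$. By the inequality $2AB\le A^2+B^2$ and symmetry,
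\[
\mathcal I(k)^2\le\int_{\mathcal E_k}\int_{\mathcal E_k}m(p)^2f_1(p)^2f_2(-k-p')^2\,dp\,dp' .
\]
Setting $q=-k-p'$ and integrating in $k$, we obtain
\[
\|\mathcal I\|_{L^2}^2\le\sup_{p,q}\big(m(p)^2|\mathcal C_{p,q}|\big)\,\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2,
\]
where
\[
\mathcal C_{p,q}=\{k:\ (p,-k-p,k)\in\mathcal E,\ (-k-q,q,k)\in\mathcal E\}.
\]

Fix $p,q$ with $\mathcal C_{p,q}\ne\emptyset$. Write $\tilde p=\delta l$, with $|l|=1$ and $0<\delta\le3$. Since $m(p)^2\le\delta$, it remains to show that
\begin{equation}\label{goal}
\delta\,|\mathcal C_{p,q}|\les\lambda^{3/2}\log(2X).
\end{equation}
Define $\Phi_1,\Phi_2,F,G,D,H$ with the parameters $(\mu,\delta,l,\tilde q)$. For $k\in\mathcal C_{p,q}$ we have
\begin{equation}\label{cond}
|\Phi_1(\tilde k)|\le\nu:=\frac\lambda{\delta N^2},\qquad|\Phi_2(\tilde k)|\le\frac\lambda{N^2},\qquad|\tilde k+\delta l+\tilde q|\le c_0 .
\end{equation}
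The last bound holds because $p$ and $-k-q$ are both first entries of triples in $\mathcal E$. We distinguish two cases, according to a large absolute constant $C_1$.

\subsubsection{Case $\delta X\le C_1\lambda^{1/2}$}

For fixed $\xi$, the bound on $\Phi_2$ confines $\eta$ to a set of the form $|\,|\eta-c|^2-r|\le2\lambda$. There are $O(X)$ values of $\xi$. Lemma \ref{lem:area} gives $\delta|\mathcal C_{p,q}|\les\delta X\lambda\les\lambda^{3/2}$.

\subsubsection{Case $\delta X>C_1\lambda^{1/2}$}

Here $\nu\le3/C_1^2\le c_0$, and $N\nu\le\lambda/(\delta X)\le\lambda^{1/2}$. By \eqref{cond}, Lemma \ref{lem:rigid} applies at $\tilde k$ for every $k\in\mathcal C_{p,q}$. Note that \eqref{norm} follows from the definition of $N$.

Let $\Xi$ be the set of first components of points of $\mathcal C_{p,q}$. Fix $\xi\in\Xi$, and evaluate $c,D,H$ at $\xi/X$. We have $|D|\approx1$. On $\mathcal C_{p,q}$ both $F$ and $G$ are $O(\nu)$, so the definition of $F$ and \eqref{lag} give
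\[
D\cdot(\tilde\eta-c)=d+O(\nu),\qquad\big(D\wedge(\tilde\eta-c)\big)^2=H+O(\nu).
\]
Hence $\eta$ lies in the union of two rectangles, with sides
\[
\ell_1\approx N\nu,\qquad\ell_2\approx N\nu\,(\nu+|H|)^{-1/2}\gtrsim\ell_1 .
\]
By Lemma \ref{lem:area},
\begin{equation}\label{sumxi}
|\mathcal C_{p,q}|\les\lambda^{1/2}N\nu\sum_{\xi\in\Xi}\big(\nu+|H(\xi/X)|\big)^{-1/2}.
\end{equation}

Since $H$ has degree at most four, Lemma \ref{lem:rigid} allows us to cover $\Xi/X$ by $O(1)$ subintervals of $[-2,2]$, on each of which one of $|H|,|H'|,|H''|$ is at least $c_0/3$. For $\theta>0$, the part of such an interval where $|H|\le\theta$ consists of $O(1)$ intervals of length $O(\theta^{1/2})$. Therefore
\[
\#\{\xi\in\Xi:\ |H(\xi/X)|\le\theta\}\les1+X\theta^{1/2}.
\]
Apart from $O(1)$ initial values, the $j$-th smallest value of $|H|^{1/2}$ is thus $\gtrsim j/X$. As $\#\Xi\les X$, the sum in \eqref{sumxi} is $\les\nu^{-1/2}+X\log(2X)$. We conclude that
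\[
\delta\,|\mathcal C_{p,q}|\les\lambda^{1/2}\Big((\delta\lambda)^{1/2}+\lambda\frac XN\log(2X)\Big)\les\lambda^{3/2}\log(2X).
\]
This proves \eqref{goal}, and with it Proposition \ref{prop:tri} and Theorem \ref{th:energy}.

\section{Proof of Theorems \ref{th:smooth} and \ref{th:torus}}\label{sec:high}

In this section $\Sigma$ is either a cylinder or a rectangular torus. For $\eps>0$, let
\[
\|u\|_\A=\|\omega\hat u\|_{L^2},\qquad\omega(k)=\jb\xi^{1/2+\eps}\jb k^{1+\eps}.
\]
Then $H^{3/2+2\eps}\subset\A\subset H^1$.

We call $\wa:[0,\infty)\to[1,\infty)$ a \emph{weight of order $\gamma$} if it is nondecreasing, locally Lipschitz, and satisfies $r\wa'(r)\le\gamma\wa(r)$. We write $\|u\|_\wa=\|\wa(|k|)\hat u\|_{L^2}$. Both theorems will follow from the next statement.

\begin{proposition}\label{prop:tame}
Let $u,v$ be solutions on $[0,T]$, both bounded by $A$ in $\A$, and let $\wa$ be a weight of order $\gamma$. There is $C=C(A,\gamma,\eps)$ such that
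\[
\|u(t)\|_\wa\le2e^{Ct}\|u(0)\|_\wa,\qquad\|u(t)-v(t)\|_{L^2}\le2e^{Ct}\|u(0)-v(0)\|_{L^2}.
\]
The first bound also holds for solutions of \eqref{gal}, uniformly in $n$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:tame}}

If $f$ has frequency support in a square of side $K\ge1$, then
\begin{equation}\label{BD}
\|e^{it\Delta_y}f\|_{L^4([-1,1]\times\Sigma)}\les_\eps K^{\eps/4}\|f\|_{L^2(\Sigma)} .
\end{equation}
On the cylinder this follows from \eqref{TT}. On tori it is due to Bourgain \cite{Bo} and to Bourgain and Demeter \cite{BD}. The center of the square is irrelevant by Galilean invariance.

\begin{lemma}\label{lem:tri2}
For $\lambda\ge1$ and nonnegative $f_j$,
\[
\int_{S_\lambda}\jb{k_1}f_1f_2f_3\,d\sigma\les\lambda^{1/2}\|\omega f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Fix $\xi_1,\xi_2,\xi_3$, not all zero, and regard the $f_j$ as functions of $\eta$. Assume first that each of them is supported in a square of side $O(K)$. Choose two indices $i\neq j$ with $|\xi_i|,|\xi_j|\ge\xi^*/2$. Let $B_n$ be the part of the convolution $f_i*f_j$ in which $n\le\Omega/\xi^*<n+1$. Only $O(\lambda)$ integers $n$ are relevant, so
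\[
\Big\|\sum_nB_n\Big\|_{L^2}^2\les\lambda\sum_n\|B_n\|_{L^2}^2 .
\]
Let $\chi(t)=(1-|t|)_+$, whose Fourier transform is nonnegative, and bounded below on $[-1,1]$. Let $U_i=e^{-it(\xi_i/\xi^*)\Delta_y}\check f_i$, and define $U_j$ in the same way. Expanding the squares and using \eqref{BD}, we obtain
\[
\sum_n\|B_n\|_{L^2}^2\les\int\chi(t)\|U_iU_j\|_{L^2_y}^2\,dt\les K^\eps\|f_i\|_{L^2}^2\|f_j\|_{L^2}^2 .
\]
The integral of $f_1f_2f_3$ over $|\Omega|\le\lambda\xi^*$ is thus $\les\lambda^{1/2}K^{\eps/2}\prod\|f_j\|_{L^2}$.

In general, we restrict $f_1$ to $\jb\eta\approx K$ and split $f_2,f_3$ into squares of side $K$. Each square for $f_2$ interacts with $O(1)$ squares for $f_3$. We then sum by Cauchy--Schwarz over the squares, the dyadic $K$, $\xi_2$ and $\xi_1$, using that $\sum\jb\xi^{-1-2\eps}<\infty$.
\end{proof}

We also need three product estimates:
\begin{equation}\label{alg}
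\|u^2\|_\A\les\|u\|_\A^2,\qquad\|u^2\|_\wa\les\|u\|_\A\|u\|_\wa,\qquad\|uw\|_{L^2}\les\|u\|_\A\|w\|_{L^2}.
\end{equation}
To see them, note that $\|u\|_\A$ controls $\hat u$ in $L^1$, $\jb\xi^{1/2+\eps}\hat u$ in $\ell^2_\xi L^1_\eta$, and $\jb k^{1+\eps}\hat u$ in $\ell^1_\xi L^2_\eta$. Then distribute the weights over the two factors and apply Young's inequality.

We turn to the first bound of Proposition \ref{prop:tame}. Replacing $\wa$ by $\min\{\wa,n\}$ and using monotone convergence, we may assume that $\wa$ is bounded. Write $\wa_j=\wa(|k_j|)$. Then, for a constant $c$,
\[
\frac d{dt}\|u\|_\wa^2=c\int m\,\hat u(k_1)\hat u(k_2)\hat u(k_3)\,d\sigma,\qquad m=\sum_j\xi_j\wa_j^2 .
\]
By symmetry we may restrict to the region where $|k_1|$ is the smallest of the three. There $|k_2|\approx|k_3|$, and the mean value theorem gives
\[
|m|\le|\xi_1|(\wa_1^2+\wa_3^2)+|\xi_2|\,|\wa_2^2-\wa_3^2|\les_\gamma\jb{k_1}\wa_2\wa_3 .
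\]
Let $I=[t_0,t_0+\tau]$ with $\tau\le1$. Apply \eqref{ibp} with $\lambda_0=1/\tau$, and estimate the terms with Lemma \ref{lem:tri2} and \eqref{alg}. We obtain
\[
\sup_I\|u\|_\wa^2\le\|u(t_0)\|_\wa^2+C\tau^{1/2}(A+A^2)\sup_I\|u\|_\wa^2 .
\]
We choose $\tau$ small depending on $A,\gamma,\eps$, and iterate. The projection in \eqref{gal} affects neither the identity nor the estimates.

For the second bound, \eqref{wz} gives $\frac d{dt}\|w\|_{L^2}^2=\int z_xw^2$. This is a trilinear expression with symbol bounded by $|\xi_1|$, where $k_1$ is the frequency of $z$. The same argument applies. \qed

\subsection{Proof of Theorem \ref{th:torus}}\label{sub:torus}

Take $\eps$ with $3/2+2\eps\le s$, and $\wa(r)=\jb r^s$. By Proposition \ref{prop:tame} and a continuity argument, the solutions of \eqref{gal} are bounded by $4R$ in $H^s$ on an interval $[-T,T]$ that depends only on $R$ and $s$. As in Subsection \ref{sub:red1}, a subsequence converges to a solution in $L^\infty([-T,T];H^s)$. The second bound of Proposition \ref{prop:tame} gives uniqueness, and Lipschitz dependence on the data in $C([-T,T];L^2)$.

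For continuity in $H^s$ we use a device from \cite{KT}. Given a compact set of data in $H^s$, choose a weight $\mathfrak b$ of order one that tends to infinity so slowly that the set is bounded in the norm with weight $\jb r^s\mathfrak b(r)$. By Proposition \ref{prop:tame}, the solutions stay bounded in that norm. Their high-frequency tails are therefore small in $H^s$, uniformly in the data and in time. Together with continuity in $L^2$, this gives continuity in $H^s$, both in time and with respect to the data. \qed

\subsection{Proof of Theorem \ref{th:smooth}}

Now $\Sigma$ is a cylinder. Let $\theta=\min\{1,(2s+1)/6\}$, so that $\theta>2/3$. Choose $\eps>0$ and $\theta'$ with
\[
\tfrac23(1+\eps)<\theta'<\theta .
\]
In particular $H^s\subset\A$. It is enough to bound $\|u(t)\|_\A$ on $[0,T]$ in terms of $T$ and $\|u_0\|_{H^s}$. Indeed, Proposition \ref{prop:tame} then bounds $u$ in $H^s$, and continuity follows as in Subsection \ref{sub:torus}. Below, constants may depend on $T$ and $\|u_0\|_{H^s}$.

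Let $0<h\le1$. By Duhamel's formula, \eqref{prod} and the uniform $H^1$ bound,
\begin{equation}\label{duh}
\|u(t+h)-e^{ih\phi(D)}u(t)\|_Y\les h\qquad\mbox{for all }t,
\end{equation}
where $\phi(D)$ is the Fourier multiplier with symbol $\phi$. For $\xi\ne0$ we also have
\[
|\xi|^{-1/2}|e^{ih\phi}-1|\les h^\theta|\xi|^{\theta-1/2}|k|^{2\theta}\le h^\theta|k|^s .
\]
Hence $\|u(h)-u_0\|_Y\les h^\theta$.

The solutions $u(\cdot+h)$ and $u$ have the same average in $x$. Proposition \ref{prop:stab}, with $M=3h^{-2}$, gives $\|u(t+h)-u(t)\|_Y\les h^{\theta'}$ on $[0,T]$. Using \eqref{duh} again,
\[
\|(e^{ih\phi(D)}-1)u(t)\|_Y\les h^{\theta'} .
\]
Taking $h=2^{-j}$, we see that the part of $u(t)$ with $2^j\le|\phi|<2^{j+1}$ is $O(2^{-j\theta'})$ in $Y$. Since $|\phi|\ge1$ when $\xi\ne0$, summing over $j\ge0$ yields
\[
\sum_{\xi\ne0}\int\Big(|\xi|^{-1/2}|\phi|^{\frac23(1+\eps)}\Big)^2|\hat u(t,\xi,\eta)|^2\,d\eta\les1 .
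\]
For $\xi\ne0$,
\[
|\xi|^{-1/2}|\phi|^{\frac23(1+\eps)}=|\xi|^{\frac16+\frac{2\eps}3}|k|^{\frac43(1+\eps)}\ge|\xi|^{\frac12+\eps}|k|^{1+\eps}\gtrsim\omega(k).
\]
The modes with $\xi=0$ are constant in time, and they lie in $H^s\subset\A$. Therefore $u(t)$ is bounded in $\A$ on $[0,T]$, which completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{BIT} A. Babin, A. Ilyin, E. Titi, On the regularization mechanism for the periodic Korteweg--de Vries equation, \emph{Comm. Pure Appl. Math.} 64 (2011).
\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, \emph{Geom. Funct. Anal.} 3 (1993).
\bibitem{BD} J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015).
\bibitem{BR} F. Bozgan, A. F. Radu, Global well-posedness of KP-I on $\T^2$ in the energy space, arXiv:2612.48744.
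\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004).
\bibitem{CL} G. Cao-Labora, Low regularity analysis of the Zakharov--Kuznetsov equation on $\R\times\T$, arXiv:2502.01818.
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, 2003.
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001).
\bibitem{Fa} A. V. Faminskii, The Cauchy problem for the Zakharov--Kuznetsov equation, \emph{Differential Equations} 31 (1995).
\bibitem{GH} A. Gr\"unrock, S. Herr, The Fourier restriction norm method for the Zakharov--Kuznetsov equation, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
\bibitem{HK} S. Herr, S. Kinoshita, Subcritical well-posedness results for the Zakharov--Kuznetsov equation in dimension three and higher, arXiv:2001.09047.
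\bibitem{IT} M. Ifrim, D. Tataru, Well-posedness and dispersive decay of small data solutions for the Benjamin--Ono equation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem{IKT} A. Ionescu, C. Kenig, D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, \emph{Invent. Math.} 173 (2008).
\bibitem{Ki} S. Kinoshita, Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov equation in 2D, arXiv:1905.01490.
\bibitem{KS} S. Kinoshita, R. Schippa, Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov--Kuznetsov equation, arXiv:2003.02694.
\bibitem{KT} H. Koch, N. Tzvetkov, On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$, \emph{Int. Math. Res. Not.} (2003).
\bibitem{LLS} D. Lannes, F. Linares, J.-C. Saut, The Cauchy problem for the Euler--Poisson system and derivation of the Zakharov--Kuznetsov equation, in \emph{Studies in phase space analysis with applications to PDEs}, Birkh\"auser, 2013.
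\bibitem{LPRT} F. Linares, M. Panthee, T. Robert, N. Tzvetkov, On the periodic Zakharov--Kuznetsov equation, arXiv:1809.02027.
\bibitem{LS} F. Linares, J.-C. Saut, The Cauchy problem for the 3D Zakharov--Kuznetsov equation, \emph{Discrete Contin. Dyn. Syst.} 24 (2009).
\bibitem{MP} L. Molinet, D. Pilod, Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications, arXiv:1302.2933.
\bibitem{MV} L. Molinet, S. Vento, Improvement of the energy method for strongly nonresonant dispersive equations and applications, \emph{Anal. PDE} 8 (2015).
\bibitem{NK} J. Nowicki-Koth, Low-regularity global well-posedness theory for the generalized Zakharov--Kuznetsov equation on $\R\times\T$ and polynomial growth of higher Sobolev norms, arXiv:2603.24737.
\bibitem{RV} F. Ribaud, S. Vento, Well-posedness results for the three-dimensional Zakharov--Kuznetsov equation, \emph{SIAM J. Math. Anal.} 44 (2012).
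\bibitem{Sc} R. Schippa, On the Cauchy problem for higher dimensional Benjamin--Ono and Zakharov--Kuznetsov equations, \emph{Discrete Contin. Dyn. Syst.} 40 (2020).
\bibitem{TT} H. Takaoka, N. Tzvetkov, On 2D nonlinear Schr\"odinger equations with data on $\R\times\T$, \emph{J. Funct. Anal.} 182 (2001).
\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).
\bibitem{ZK} V. E. Zakharov, E. A. Kuznetsov, On three-dimensional solitons, \emph{Sov. Phys. JETP} 39 (1974).
\end{thebibliography}

\end{document}
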